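# Wyner's Common Information at Small Distortions: A Short Proof of the Lossy Source Coding Interpretation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Liu and Chen showed that, for all sufficiently small distortions, Wyner's common information is the least common rate at which the Gray–Wyner network can operate at its minimum total rate. Their proof rests on Gray's theory of extended Shannon lower bounds. This paper gives a short proof from the classical coding theorems, in which no rate distortion function is evaluated. The channel from each source to Wyner's optimal auxiliary variable has positive entries, so it factors through every channel close to the identity. The chain rule then gives both bounds, and the argument also yields an explicit distortion region. The theorem is proved for all finite alphabets. Its original statement does not restrict the alphabets; two examples show that it fails for infinite ones, for which a sufficient condition is given.

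## I. Introduction

Let $\mathbf X=(X_1,X_2)$ be a pair of dependent random variables with distribution $p$. Wyner [2] measured what they have in common by

$$C(X_1,X_2)=\inf_{X_1-W-X_2} I(\mathbf X;W). \tag{1}$$

In the Gray–Wyner network [3], two decoders receive one common message and one private message each. Wyner proved that (1) is the least common rate that permits lossless reproduction at total rate $H(\mathbf X)$.

Let $C_3(D_1,D_2)$ be the corresponding rate when distortions $D_1,D_2$ are allowed. The main theorem of Xu, Liu and Chen [1, Theorem 6] states that $C_3=C(X_1,X_2)$ on a whole neighborhood of zero distortion when $p$ is positive. Their proof first characterizes $C_3$ through conditional rate distortion functions and derives two comparison lemmas. It then twice invokes Gray's theorem [4] that joint, marginal and conditional rate distortion functions meet their extended Shannon lower bounds at small distortions.

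Viswanatha, Akyol and Rose [5] gave another characterization of $C_3$. They proved $C_3\ge C(X_1,X_2)$ for difference distortion measures when the Shannon lower bound is tight, and they refer to [1] for the equality. Further bounds appear in [6], [7], and the theorem is surveyed in [8, Section 2.5.2]. I know of no proof of it other than that of [1].

The proof below needs neither Gray's theorem nor either characterization of $C_3$. Its main step is to invert a matrix close to the identity. It also supplies a missing step. In [1, Appendix D], Gray's theorem is applied with the optimal $W$ as side information, which requires the conditional probabilities involving $W$ to be positive. This is not verified there, and as I recall, the journal version assumes it. Lemma 2 shows that it follows from the positivity of $p$.

Several ingredients have earlier sources. Lemma 1 is the computation of [1, Appendix C] with its slack terms retained. Its equality condition is Gray's [4] and resembles the successive refinement criterion of [9]. The attainment of (1) is due to Wyner [2]. The supporting hyperplane in Lemma 2 is Witsenhausen's dual description of (1) [10], developed further in [11]. Inverting a matrix near the identity is the classical way to show that Shannon-type lower bounds are tight [4], [12]. There the matrix is an exponential kernel obtained from the optimality conditions. Here it is the test channel itself, whose form never has to be found.

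Section II recalls the coding theorems. Section III presents the result, whose complete proof consists of Lemma 1 and Appendices A and B. Section IV gives examples, and Section V concludes.

*Notation:* Logarithms are to base 2, $i\in\{1,2\}$, and $\mathbf D=(D_1,D_2)\ge 0$. Alphabets are finite unless stated otherwise. Statement numbers in [1] refer to its arXiv version.

## II. Existing Results

### A. The lossy Gray–Wyner network

Each $X_i$ is reproduced in its own alphabet $\mathcal X_i$, under a real-valued distortion measure satisfying

$$d_i(x,\hat x)>d_i(x,x)=0\qquad\text{for }\hat x\ne x. \tag{2}$$

The marginal and joint rate distortion functions are

$$R_{X_i}(D_i)=\min I(X_i;\hat X_i),\qquad R_{X_1X_2}(\mathbf D)=\min I(\mathbf X;\hat X_1,\hat X_2),$$

where the minima are over test channels with $Ed_i(X_i,\hat X_i)\le D_i$.

A code maps $n$ independent copies of $\mathbf X$ to three messages, which take $M_0,M_1,M_2$ values. Decoder $i$ sees messages $0$ and $i$, and reproduces $X_i^n$ with expected per-letter distortion $\Delta_i$. The region $\mathcal R(\mathbf D)$ consists of the triples $(R_0,R_1,R_2)$ such that, for every $\epsilon>0$ and all large $n$, some code has $\frac1n\log M_j\le R_j+\epsilon$ for $j=0,1,2$ and $\Delta_i\le D_i+\epsilon$.

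Call $(W,\hat X_1,\hat X_2)$ *admissible* if $W$ is jointly distributed with $\mathbf X$ and each $\hat X_i$ is generated by a channel $p(\hat x_i|x_i,w)$ with $Ed_i(X_i,\hat X_i)\le D_i$.

**Theorem 1** ([3, Theorem 8], [13]).

*(a) $\mathcal R(\mathbf D)$ is the closure of the set of triples satisfying*
$$R_0\ge I(\mathbf X;W),\qquad R_i\ge I(X_i;\hat X_i|W)$$
*for some admissible $(W,\hat X_1,\hat X_2)$.*

*(b) The minimum of $R_0+R_1+R_2$ over $\mathcal R(\mathbf D)$ is $R_{X_1X_2}(\mathbf D)$.*

Part (b) is Shannon's rate distortion theorem with two constraints: three messages can be merged into one, and a single message can be sent as the common one.

### B. The smallest common rate

Following [1], let $C_3(\mathbf D)$ be the infimum of the numbers $r$ such that, for every $\epsilon>0$ and all large $n$, some code has

$$M_0\le 2^{nr},\qquad \frac1n\log (M_0M_1M_2)\le R_{X_1X_2}(\mathbf D)+\epsilon,\qquad \Delta_i\le D_i+\epsilon .$$

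Equivalently,

$$C_3(\mathbf D)=\min\{R_0:\ (R_0,R_1,R_2)\in\mathcal R(\mathbf D),\ R_0+R_1+R_2=R_{X_1X_2}(\mathbf D)\}. \tag{3}$$

Indeed, given a triple in (3), every $r>R_0$ qualifies. Conversely, if $r$ qualifies, take a limit point of the rate triples of such codes as $\epsilon\to0$. It lies in $\mathcal R(\mathbf D)$, since a code can be repeated to serve all large block lengths. It has $R_0\le r$ and the required sum.

## III. The Lossy Source Coding Interpretation at Small Distortions

### A. The sum rate

Put
$$L(\mathbf D)=R_{X_1}(D_1)+R_{X_2}(D_2)-I(X_1;X_2).$$

**Lemma 1.** *Every admissible $(W,\hat X_1,\hat X_2)$ satisfies*

$$I(\mathbf X;W)+\sum_i I(X_i;\hat X_i|W)\ \ge\ L(\mathbf D)+I(X_1;X_2|W). \tag{4}$$

*Equality holds if, for both $i$, $\hat X_i$ attains $R_{X_i}(D_i)$ and $X_i-\hat X_i-W$ is a Markov chain.*

*Proof.* Expanding $I(X_2;X_1,W)$ in two ways gives
$$I(\mathbf X;W)=I(X_1;W)+I(X_2;W)-I(X_1;X_2)+I(X_1;X_2|W).$$
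Expanding $I(X_i;\hat X_i,W)$ in two ways gives
$$I(X_i;W)+I(X_i;\hat X_i|W)=I(X_i;\hat X_i)+I(X_i;W|\hat X_i)\ge R_{X_i}(D_i),$$
with equality under the stated conditions. Combining the two displays proves the lemma. ∎

### B. Equality with the common information

The next lemma concerns only the optimization problem (1).

**Lemma 2.**

*(a) If $I(X_1;X_2|W_k)\to0$ and $\limsup_k I(\mathbf X;W_k)\le r$, then some finite-valued $W$ satisfies $X_1-W-X_2$ and $I(\mathbf X;W)\le r$. In particular, (1) has a finite-valued minimizer.*

*(b) If $p$ is strictly positive, every finite-valued minimizer of (1) satisfies $p(x_i|w)>0$ for all $x_i$ and all $w$ with $p(w)>0$.*

*Proof.* See Appendix A. ∎

The hypothesis of [1] is that $p(x_2|x_1)>0$ for all $x_1,x_2$. Since these conditional probabilities are defined, it says that $p$ is strictly positive.

**Theorem 2.** *Let $p$ be strictly positive on the finite set $\mathcal X_1\times\mathcal X_2$, and let $d_1,d_2$ satisfy (2). There exist $\gamma_1,\gamma_2>0$ such that*
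$$C_3(D_1,D_2)=C(X_1,X_2)\qquad\text{whenever }0\le D_i\le\gamma_i,\ i=1,2 .$$

*Proof.* See Appendix B. ∎

The reason is that a test channel $T_i$ of small distortion is close to the identity. The channel $Q_i$ from $X_i$ to the optimal $W$ is positive, so $T_i^{-1}Q_i$ is again a channel. This produces the Markov chain that makes (4) an equality.

The thresholds are left unspecified in [1]. The same argument gives values that require no knowledge of the optimal $W$.

**Proposition 1.** *Let $m=\min p(x_1,x_2)$, and let $\delta_i>0$ be a lower bound for $d_i$ off the diagonal. Theorem 2 holds with*
$$\gamma_i=\tfrac14\,\delta_i\,m^2\,2^{-H(\mathbf X)/m}.$$

*Proof.* See Appendix C. ∎

*Remarks:*

- One may also allow letters $x_1$ of probability zero. Apply Lemma 2 on the support of $p$. In Appendix B, give each such letter an identity row in $T_1$ and any positive stochastic row in $Q_1$.
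- Given the $N$-decoder form of Theorem 1, the proof applies to $N$ sources. Replace $I(X_1;X_2)$ by $\sum_iH(X_i)-H(\mathbf X)$, and likewise for its conditional version.

### C. Infinite alphabets

Theorem 6 of [1] is printed without a finiteness assumption. Section IV-C shows that it is false in that generality. What remains true is the following criterion, which corresponds to Lemmas 4 and 5 of [1]. Write $R_{X_i|W}(D_i)$ for the infimum of $I(X_i;\hat X_i|W)$ subject to the distortion constraint.

**Proposition 2.** *Let the alphabets be Polish, and let each have a reproduction letter of finite expected distortion. Assume, as [1] does, that the conclusions of Theorem 1 hold for the source. Suppose that $W^*$ attains $C(X_1,X_2)<\infty$ and that*

$$C(X_1,X_2)+\sum_iR_{X_i|W^*}(D_i)=L(\mathbf D)<\infty. \tag{5}$$

*Then $C_3(\mathbf D)=C(X_1,X_2)$.*

*Proof.* See Appendix D. ∎

The two equalities that [1, Appendix D] takes from Gray's theorem imply (5). Proposition 2 therefore covers the infinite-alphabet sources for which those equalities are valid and finite.

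## IV. Examples

### A. Binary random variables

Let $X_1,X_2$ be obtained from a uniform bit $W^*$ through independent binary symmetric channels with crossover probability $a\in(0,\frac12)$. This $W^*$ attains (1) [2].

Under Hamming distortion with $D_i\le a$, the channels $Q_i$ and $T_i$ are binary symmetric with crossover probabilities $a$ and $D_i$. Then $T_i^{-1}Q_i$ is binary symmetric with crossover probability $(a-D_i)/(1-2D_i)$. Hence one may take $\gamma_i=a$. This recovers the square in [1, Proposition 2] without using the joint rate distortion function.

Positivity of $p$ cannot be dropped. If $X_1=X_2$ is a uniform bit and $0<D<\frac12$, then $C_3(D,D)\le R_{X_1}(D)<1=C(X_1,X_2)$.

### B. Gaussian random variables

Let $X_i=\sqrt\rho\,W^*+N_i$ with $0<\rho<1$. Here $W^*,N_1,N_2$ are independent centered Gaussians of variances $1,1-\rho,1-\rho$. This $W^*$ attains (1) [1, Theorem 8].

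For squared error and $0<D_i\le1-\rho$, split $N_i$ into independent Gaussians $N_i'+Z_i$, where $Z_i$ has variance $D_i$. Then $\hat X_i=\sqrt\rho\,W^*+N_i'$ attains $R_{X_i}(D_i)$, and $X_i-\hat X_i-W^*$ is a Markov chain. Lemma 1 gives (5), and Proposition 2 recovers the square in [1, Proposition 3].

### C. Failure on infinite alphabets

Both sources below are strictly positive, and their distortion measures satisfy (2). Yet $C_3(\mathbf D)<C(X_1,X_2)$ whenever $D_1,D_2>0$.

*1) Real alphabets.* Take the Gaussian pair above, with
$$d_i(x,\hat x)=\frac{(x-\hat x)^2}{1+\hat x^4}.$$
The constant reproduction $c$ has expected distortion $(1+c^2)/(1+c^4)$, which tends to $0$ as $c\to\infty$. No message is needed, so $C_3(\mathbf D)=0<I(X_1;X_2)\le C(X_1,X_2)$.

*2) Hamming distortion.* Let $u$ be a strictly positive distribution of infinite entropy on the positive integers, and let $X_1\sim u$. According to an independent fair coin $B$, let $X_2$ be either $X_1$ or an independent draw from $u$. Then
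$$C(X_1,X_2)\ge I(X_1;X_2)\ge I(X_1;X_2|B)-1=\infty .$$
Truncating both variables to a large finite set meets any positive distortion constraints. Hence $C_3(\mathbf D)\le R_{X_1X_2}(\mathbf D)<\infty$.

## V. Conclusion

For a positive source on finite alphabets, Wyner's optimal auxiliary variable is a degraded version of every sufficiently accurate reproduction of either component. This fact and the chain rule show that the smallest common rate equals the common information at all small distortions. On infinite alphabets the equality can fail, and it holds under condition (5).

## Appendix

### A. Proof of Lemma 2

For a distribution $q$ on $\mathcal X_1\times\mathcal X_2$, let $H(q)$ be its entropy and $I(q)$ the mutual information between its coordinates. Let $\mathcal S$ be the convex hull of the points $(q,H(q),I(q))$. It is compact, being the convex hull of a compact set in Euclidean space.

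Writing $q$ as a mixture is the same as attaching an auxiliary variable to $\mathbf X\sim q$. Thus $\mathcal S$ is the set of triples
$$\big(q,\ H(\mathbf X|W),\ I(X_1;X_2|W)\big)$$
with $W$ finite-valued. An arbitrary $W$ also gives a point of $\mathcal S$, because $\mathcal S$ is closed and convex.

(a) Take a limit point in $\mathcal S$ of the triples given by the $W_k$, and use $I(\mathbf X;W)=H(p)-H(\mathbf X|W)$.

(b) Let $F(q)=\max\{h:(q,h,0)\in\mathcal S\}$. The choice $W=\mathbf X$ shows that $F$ is defined for every $q$, and $F$ is concave because $\mathcal S$ is convex. Since $p$ lies in the relative interior of the simplex, $F$ has a supporting hyperplane there. That is, there is a real matrix $\Lambda$ such that
$$F(q)\le\langle\Lambda,q\rangle\ \text{ for all }q,\qquad F(p)=\langle\Lambda,p\rangle .$$
For a product distribution $a\otimes b$, a constant $W$ gives $F(a\otimes b)\ge H(a)+H(b)$. Hence

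$$G(a,b):=\langle\Lambda,a\otimes b\rangle-H(a)-H(b)\ge0. \tag{6}$$

Let $W$ be a finite-valued minimizer of (1), so that $H(\mathbf X|W)=F(p)$. Let $a_w\otimes b_w$ be the law of $\mathbf X$ given $W=w$. Then
$$\sum_wp(w)\,G(a_w,b_w)=\langle\Lambda,p\rangle-H(\mathbf X|W)=0 .$$
So $G(a_w,b_w)=0$ whenever $p(w)>0$, and $a_w$ minimizes $G(\cdot,b_w)$.

Put $f(x_1)=\sum_{x_2}\Lambda(x_1,x_2)b_w(x_2)$ and $Z=\sum_{x_1}2^{-f(x_1)}$. Then

$$G(a,b_w)=D_{\rm KL}\big(a\,\big\|\,2^{-f}/Z\big)-\log Z-H(b_w). \tag{7}$$

The only minimizer is $a_w=2^{-f}/Z$, which is strictly positive. The same argument applies to $b_w$. ∎

### B. Proof of Theorem 2

Let $W^*$ be a finite-valued minimizer of (1), with its null values removed. By Lemma 2(b), the stochastic matrix $Q_i(x,w)=P(W^*=w\mid X_i=x)$ has positive entries.

*Factorization.* Let $T_i(x,\hat x)$ be the matrix of any test channel attaining $R_{X_i}(D_i)$. For $\hat x\ne x$, the distortion constraint gives
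$$T_i(x,\hat x)\le\frac{D_i}{P(X_i=x)\,d_i(x,\hat x)} .$$
So $T_i$ tends to the identity as $D_i\to0$, uniformly in the choice of $T_i$. Hence there is $\gamma_i>0$ such that, for $D_i\le\gamma_i$, the matrix
$$V_i=T_i^{-1}Q_i$$
exists and is nonnegative. Its rows sum to one, because $Q_i\mathbf 1=\mathbf 1$ and $T_i\mathbf 1=\mathbf 1$.

Generate $\hat X_i$ by
$$p(\hat x|x,w)=\frac{T_i(x,\hat x)V_i(\hat x,w)}{Q_i(x,w)},$$
which is a channel since $T_iV_i=Q_i$. The law of $(X_i,\hat X_i,W^*)$ is then $P(X_i=x)\,T_i(x,\hat x)\,V_i(\hat x,w)$. Thus $\hat X_i$ attains $R_{X_i}(D_i)$, and $X_i-\hat X_i-W^*$ is a Markov chain.

*Upper bound.* For this choice (4) is an equality, and $I(X_1;X_2|W^*)=0$. By Theorem 1(a), $\mathcal R(\mathbf D)$ contains a triple with $R_0=C(X_1,X_2)$ and sum $L(\mathbf D)$. By (4), no triple in $\mathcal R(\mathbf D)$ has a smaller sum. Theorem 1(b) therefore gives $R_{X_1X_2}(\mathbf D)=L(\mathbf D)$, and (3) gives $C_3(\mathbf D)\le C(X_1,X_2)$.

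*Lower bound.* Let $(R_0,R_1,R_2)\in\mathcal R(\mathbf D)$ have sum $L(\mathbf D)$. By Theorem 1(a), for each $\epsilon>0$ some admissible triple satisfies
$$I(\mathbf X;W)\le R_0+\epsilon,\qquad I(X_i;\hat X_i|W)\le R_i+\epsilon .$$
Then (4) forces $I(X_1;X_2|W)\le3\epsilon$. Letting $\epsilon\to0$ and applying Lemma 2(a) gives $C(X_1,X_2)\le R_0$. By (3), $C_3(\mathbf D)\ge C(X_1,X_2)$. ∎

### C. Proof of Proposition 1

Put $\alpha=2^{-H(\mathbf X)/m}$. Point masses in (6) give $\Lambda\ge0$. Since $\langle\Lambda,p\rangle=F(p)\le H(\mathbf X)$, every entry of $\Lambda$ is at most $H(\mathbf X)/m$. Setting $a=a_w$ in (7) gives $Z\le1$. Hence $p(x_1|w)\ge\alpha$, and likewise $p(x_2|w)\ge\alpha$.

The column $v$ of $Q_i$ indexed by $w$ thus has entries between $\alpha p(w)$ and $p(w)/m$. It follows that $\min_x v(x)\ge\alpha m\|v\|_\infty$.

For $D_i\le\gamma_i$, each row of $T_i$ has off-diagonal mass at most $D_i/(m\delta_i)\le\alpha m/4$. In the operator norm induced by $\|\cdot\|_\infty$, this gives $\|\mathrm{Id}-T_i\|\le\alpha m/2\le\frac12$. By the Neumann series, $T_i$ is invertible and $\|T_i^{-1}-\mathrm{Id}\|\le\alpha m$. Therefore $T_i^{-1}v\ge0$, which is all that Appendix B requires. ∎

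### D. Proof of Proposition 2

Formula (3) and Lemma 1 hold with the same proofs. By (5), $\mathcal R(\mathbf D)$ contains a triple with $R_0=C(X_1,X_2)$ and sum $L(\mathbf D)$. Both bounds of Appendix B then follow once Lemma 2(a) is extended, with $W$ no longer required to be finite-valued.

Let $P$ be the law of $\mathbf X$, and let $\mu_k$ be its conditional law given $W_k$. This is a random measure with mean $P$, and
$$I(\mathbf X;W_k)=E\,D_{\rm KL}(\mu_k\|P),\qquad I(X_1;X_2|W_k)=E\,I(\mu_k).$$

Given $\epsilon>0$, choose compact sets $A_j$ with $P(A_j^c)\le\epsilon4^{-j}$ for $j\ge1$. By Markov's inequality, with probability at least $1-\epsilon$ we have $\mu_k(A_j^c)\le2^{-j}$ for all $j$. By Prokhorov's theorem these conditions define a compact set of measures, and a subsequence of the $\mu_k$ converges in law. Its limit $\mu$ has mean $P$.

Relative entropy is jointly lower semicontinuous under weak convergence [14]. Both $D_{\rm KL}(\cdot\|P)$ and $I(\cdot)$ are therefore nonnegative and lower semicontinuous. Hence $E\,D_{\rm KL}(\mu\|P)\le r$ and $E\,I(\mu)=0$. Take $W=\mu$, and draw $\mathbf X$ from $\mu$ given $W$. Then $X_1-W-X_2$ and $I(\mathbf X;W)\le r$. ∎
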